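# GARCH(1,1) is asymptotically equivalent to its diffusion limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** GARCH and Nelson's diffusion limit are generally regarded as statistically different, since the former has one source of noise and the latter has two. We show that, for Gaussian GARCH(1,1) with unobserved volatility and known initial value, the Le Cam distance between the two experiments tends to zero. This holds on bounded parameter sets on which the volatility of volatility is of larger order than $n^{-1/2}$, and this threshold is sharp. Moreover, local GARCH likelihood ratios, computed from diffusion data, agree asymptotically with the intractable likelihood ratios of the diffusion. If the initial volatility is unknown, equivalence is lost, but a specific randomization of the starting point of the diffusion restores it. Finally, the quadratic GARCH recursion is essential: multiplicative and symmetric exponential GARCH are not equivalent to their diffusion limits at any positive volatility of volatility.

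## 1. Introduction

The GARCH model of Engle [5] and Bollerslev [2] is the standard description of changing volatility in discrete time, while option pricing relies mostly on diffusions. Nelson [14] connected the two by showing that rescaled GARCH converges in law to a stochastic volatility diffusion. It is therefore tempting to fit GARCH, whose likelihood is explicit, and to use the result in the diffusion, whose likelihood is an integral over hidden paths. Convergence in law does not justify this. The appropriate criterion is Le Cam's distance [12, 16].

Wang [17] proved that GARCH and its diffusion limit are not asymptotically equivalent, and attributed this to the different ways in which noise enters the volatility. Brown, Wang and Zhao [3] recovered equivalence for multiplicative GARCH after reducing the $n$ observations to $o(\sqrt n)$. Motivated by the negative result, Buchmann and Müller [4] turned to the COGARCH model of Klüppelberg, Lindner and Maller [9]. They obtained generic equivalence with randomly thinned GARCH when the volatility is observed, and a different limit experiment when it is not.

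However, a small part of the parameter set is enough to destroy equivalence. Wang's argument compares likelihood processes in an $n^{-1/2}$-neighborhood of a point at which the volatility is deterministic. What happens when the volatility is truly stochastic? Is GARCH inference then valid for the diffusion?

We show that, for the classical GARCH(1,1) model, it is. Outside that neighborhood, the two experiments are asymptotically equivalent, globally in the parameter, at the full sampling frequency and with hidden volatility. We also show that the result fails inside the neighborhood, and that it fails for non-quadratic recursions.

The closest positive result is that of Nelson and Foster [15], who identified GARCH(1,1) as an asymptotically optimal ARCH filter for Nelson's diffusion; see [1, 13] for recent developments. That theory describes the filtering error to its leading order $n^{-1/4}$. A likelihood based on $n$ observations is sensitive to errors of order $n^{-1/2}$, so we need the next order, as well as control of the exact likelihood of the diffusion.

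The rate $n^{-1/4}$ for the diffusion coefficient of a hidden process goes back to Gloter and Jacod [6] and Hoffmann [8]. We borrow three techniques: perturbed test functions (Kushner [11]), representation of scores by integration by parts (Gobet [7]) and the gluing of local experiments (Le Cam [12]).

Section 2 introduces the experiments and states the results, and Section 3 concludes. Theorems 2.1 and 2.2 are proved in Section 4, Theorem 2.3 in Section 5 and Theorem 2.4 in Section 6. The Appendix lists the standard facts that we use.

## 2. Main results

### 2.1. GARCH and diffusion experiments

As in [4], the parameter is $\theta=(h_0,\beta,\alpha,\lambda)$. Fix $L>1$. For $0\le a\le1$, let
$$\Theta(a)=[1/L,L]\times[0,L]^2\times[a,L],$$
and let $\Theta_{h_0}(a)$ be the subset on which the first coordinate equals a given $h_0\in[1/L,L]$. Put
$$g=\lambda/\sqrt{2n},$$
and take $n$ so large that $g+\alpha/n\le 1/2$ on $\Theta(0)$.

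For a vector of normalized returns $R=(R_1,\dots,R_n)$, define $\hat h_k=\hat h_k(\theta)$ by
$$\hat h_0=h_0,\qquad \hat h_k=\frac\beta n+\Big(1-\frac\alpha n-g\Big)\hat h_{k-1}+gR_k^2. \tag{2.1}$$
Nelson's parametrization of GARCH(1,1) is the model $R_k=\hat h_{k-1}^{1/2}Z_k$, where the $Z_k$ are independent standard normal variables. We write $P_{n,\theta}$ for the law of $R$. Up to a constant, its log-likelihood is
$$\ell_n(\theta)=-\frac12\sum_{k=1}^n\Big(\log\hat h_{k-1}(\theta)+\frac{R_k^2}{\hat h_{k-1}(\theta)}\Big).$$

By [14], $(n^{-1/2}\sum_{k\le nt}R_k,\ \hat h_{[nt]})$ converges in law to the solution of
$$dG=h^{1/2}\,dB,\qquad dh=(\beta-\alpha h)\,dt+\lambda h\,dW,\qquad G(0)=0,\quad h(0)=h_0, \tag{2.2}$$
where $B$ and $W$ are independent Brownian motions. Let $Q_{n,\theta}$ be the law of
$$R_k=\sqrt n\,[G(k/n)-G((k-1)/n)],\qquad 1\le k\le n.$$
We compare the experiments
$$\mathcal E_n(\Theta)=\big(\mathbb R^n,\mathcal B(\mathbb R^n),(P_{n,\theta})_{\theta\in\Theta}\big),\qquad \mathcal F_n(\Theta)=\big(\mathbb R^n,\mathcal B(\mathbb R^n),(Q_{n,\theta})_{\theta\in\Theta}\big).$$
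In both, only the returns are observed. The deficiency $\delta$ and Le Cam's distance $\Delta$ are recalled in the Appendix.

### 2.2. Equivalence of GARCH and Nelson's diffusion

**Theorem 2.1.** *Let $a_n\in[0,1]$ and $\Theta_n=\Theta_{h_0}(a_n)$. Then*
$$\Delta\big(\mathcal E_n(\Theta_n),\mathcal F_n(\Theta_n)\big)\to0\qquad\text{if and only if}\qquad \sqrt n\,a_n\to\infty .$$
*In particular, for known $h_0$, the experiments are asymptotically equivalent on every compact set of parameters $(\beta,\alpha,\lambda)\in[0,\infty)^2\times(0,\infty)$.*

The condition says that the sample size $n$ is large compared with $1/g$, the reciprocal of the ARCH coefficient.

The next result shows that the GARCH likelihood can be applied to diffusion data as it stands. Put $\tau=(ng)^{-1/2}$ and $\mu=\beta-\alpha h_0$. For an increment $\dot\theta=(\dot h_0,\dot\beta,\dot\alpha,\dot\lambda)$, define the local norm
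$$\|\dot\theta\|_{\theta}=\frac{|\dot h_0|+|\dot\lambda|}{\lambda\tau}+\frac{|\dot\beta-h_0\dot\alpha|+|\mu\dot\alpha|}{\lambda}+|\dot\alpha| .$$
For fixed $\lambda>0$, a bounded norm allows changes of order $n^{-1/4}$ in $(h_0,\lambda)$ and of order one in $(\beta,\alpha)$.

**Theorem 2.2.** *Let $\sqrt n\,a_n\to\infty$, and let $\theta_n,\theta_n'\in\Theta_{h_0}(a_n)$ be such that $\|\theta_n'-\theta_n\|_{\theta_n}$ is bounded. Then*
$$\log\frac{dQ_{n,\theta_n'}}{dQ_{n,\theta_n}}-\big[\ell_n(\theta_n')-\ell_n(\theta_n)\big]\to0\qquad\text{in }Q_{n,\theta_n}\text{-probability}.$$

### 2.3. Unknown initial volatility

Let $\mathcal F_n^*$ be defined as $\mathcal F_n$, but with the diffusion started at
$$h(0)=h_0\exp(\sqrt{2g}\,Z_0),$$
where $Z_0$ is an independent standard normal variable. This is a perturbation of order $n^{-1/4}$.

**Theorem 2.3.**

(i) *If $\sqrt n\,a_n\to\infty$, then $\Delta(\mathcal E_n(\Theta(a_n)),\mathcal F_n^*(\Theta(a_n)))\to0$.*

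(ii) *For every $a\in[0,1]$, we have $\liminf_n\delta(\mathcal E_n(\Theta(a)),\mathcal F_n(\Theta(a)))>0$.*

(iii) *Let $(\beta,\alpha,\lambda)$ range over a compact subset of $[0,\infty)^2\times(0,\infty)$. In both (2.1) and (2.2), let $h_0$ be unobserved and drawn, independently of the noise, from a density on $(0,\infty)$ that depends $L^1$-continuously on $(\beta,\alpha,\lambda)$. Then the two resulting experiments are asymptotically equivalent.*

**Remark 2.1.** The variance $2g$ is that of the relative filtering error in equilibrium; compare [15]. Thus the initial value of GARCH corresponds to a forecast of the volatility of the diffusion. For $\beta>0$, part (iii) covers the stationary inverse gamma law of $h$.

### 2.4. Other recursions

Let $\chi$ be an even function with $E\chi(Z_1)=0$ and $E\chi(Z_1)^2=1$. Fix $\lambda>0$ and two different locally Lipschitz functions $b_0,b_1$ on $(0,\infty)$ such that the solutions of
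$$dh=b_j(h)\,dt+\lambda h\,dW,\qquad h(0)=h_0,\qquad j=0,1, \tag{2.3}$$
stay in $(0,\infty)$. Let $Q_{n,j}$ be the law of the returns when (2.3) replaces the volatility equation in (2.2).

Let $P_{n,j}$ be the law of $R_k=H_{j,k-1}^{1/2}Z_k$, $1\le k\le n$, where $H_{j,k}$ is any positive measurable function of $n$ and $R_1,\dots,R_k$. We assume only that, under $P_{n,j}$,
$$\Big(n^{-1/2}\sum_{k\le nt}\chi(Z_k),\ H_{j,[nt]}\Big)_{0\le t\le1}\Rightarrow(W,h), \tag{2.4}$$
with $h$ as in (2.3).

**Theorem 2.4.** *Unless $\chi$ equals one of the two functions $\pm(z^2-1)/\sqrt2$ almost everywhere,*
$$\liminf_n\delta\big((Q_{n,j})_{j=0,1},(P_{n,j})_{j=0,1}\big)>0.$$

This covers the recursions
$$\log H_k=\beta/n+(1-\alpha/n)\log H_{k-1}+\lambda\chi(Z_k)/\sqrt n,$$
where $\chi$ is the standardization of $\log z^2$ (multiplicative GARCH) or of $|z|$ (symmetric exponential GARCH).

## 3. Conclusion

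The second Brownian motion in Nelson's limit is not, in itself, an obstacle to statistical equivalence. Gaussian GARCH(1,1) carries asymptotically the same information as its diffusion limit, provided that $\sqrt n\lambda$ is large and the initial values are matched. For multiplicative and symmetric exponential GARCH, Wang's warning applies at every positive $\lambda$. We have not treated leverage or non-Gaussian innovations, and our proof gives no rate for $\Delta$.

## 4. Proofs of Theorems 2.1 and 2.2

We first replace the diffusion by a discrete stochastic volatility (SV) model (Lemma 4.1). We then expand $\ell_n$ under both models (Lemma 4.2) and show that its linear term is also the score of the SV model (Lemma 4.3). This gives Theorem 2.2 and local equivalence. A preliminary estimator (Lemma 4.4) makes the equivalence global. Necessity is proved in Section 4.9.

### 4.1. Notation

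In Sections 4.1–4.8 we assume that $\sqrt n\,a_n\to\infty$, so that $\tau\to0$ uniformly on $\Theta(a_n)$. We constantly use
$$1/n=g\tau^2,\qquad \sqrt{2g}=\lambda\tau,\qquad g^2=\lambda^2/(2n). \tag{4.1}$$
The parameter $\theta\in\Theta(a_n)$ and the increment $\dot\theta$ may depend on $n$, with $\|\dot\theta\|_\theta$ bounded. For random variables, $Y=O(b)$ means $\|Y\|_{L^p}\le C_pb$ for all $p<\infty$, uniformly in $n$, in these parameters and in all indices.

We treat two cases at once:

- $\epsilon=0$ refers to $\mathcal F_n$ and $\Theta_n=\Theta_{h_0}(a_n)$;
- $\epsilon=1$ refers to $\mathcal F_n^*$ and $\Theta_n=\Theta(a_n)$.

Let $s^2=g^2+2g\epsilon$, and let $w_0,\dots,w_n,Z_1,\dots,Z_n$ be independent standard normal variables. The *SV model* is
$$R_k=H_{k-1}^{1/2}Z_k,\qquad H_k=\Big(\frac\beta n+\Big(1-\frac\alpha n\Big)H_{k-1}\Big)e^{\sqrt2gw_k-g^2},\qquad H_0=h_0e^{sw_0}. \tag{4.2}$$

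Put $\xi_k=(Z_k^2-1)/\sqrt2$. In the GARCH model, we set $H_k=\hat h_k$, $w_0=0$ and $w_k=\xi_k$ for $k\ge1$. Then, in both models,
$$R_k^2=H_{k-1}(1+\sqrt2\xi_k),\qquad H_k-H_{k-1}=\frac{\beta-\alpha H_{k-1}}n+\sqrt2gH_{k-1}\eta_k. \tag{4.3}$$
Here $\eta_k=w_k+O(\tau^2)$ is a martingale difference with conditional variance $1+O(1/n)$. Martingales always refer to the filtration generated by the $w_k$ and $Z_k$.

Let $m$ solve $m'=\beta-\alpha m$, $m(0)=h_0$. The inequalities of Burkholder, Doob and Gronwall give
$$\max_kH_k^{\pm1}=O(1),\qquad H_k-H_j=O\big(\sqrt{|k-j|/n}\big),\qquad \max_k|H_k-m(k/n)|=O(\lambda). \tag{4.4}$$
For the negative moments, note that the ratios $H_k/H_{k-1}$ are bounded below by i.i.d. variables whose moments of order $-p$ are $1+O(1/n)$.

Finally, $\mathcal R(b)$ denotes an adapted sequence that is $O(\sqrt g\,b)$ and whose conditional means are $O(gb)$. For deterministic $g_*$ with $g_*/g\to1$, the inequalities of Burkholder and Minkowski show that
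$$Y_k=(1-g_*)Y_{k-1}+\mathcal R(b)\quad\Longrightarrow\quad Y_k=(1-g_*)^kY_0+O(b). \tag{4.5}$$

### 4.2. Statement and proof of Lemma 4.1

A related comparison of SV models and diffusions appears in [3].

**Lemma 4.1.** *The laws of $R$ in the diffusion and in the SV model are at total variation distance $O(n^{-1/2})$.*

*Proof.* Write $h(t)=e^{\lambda W(t)}y(t)$, so that $y'=\beta e^{-\lambda W}-(\alpha+\lambda^2/2)y$. Let $\bar W_k$ and $\bar h_k$ be the averages of $W$ and $h$ over $[k/n,(k+1)/n]$. Given $h$, the returns $R_{k+1}$ are independent and $N(0,\bar h_k)$-distributed.

Take further independent standard normal variables $\zeta_k$, and put $\widetilde W_k=\bar W_k+\zeta_k/\sqrt{6n}$. Then
$$\operatorname{Cov}(\widetilde W_j,\widetilde W_k)=(\min(j,k)+1/2)/n,$$
so $\widetilde W$ is a Gaussian random walk. Hence (4.2) is realized by $H_k=e^{\lambda\widetilde W_k}y_k$, where
$$y_0=h(0),\qquad y_{k+1}=e^{-g^2}\big[\beta n^{-1}e^{-\lambda\widetilde W_k}+(1-\alpha/n)y_k\big].$$

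The average of $e^{\pm\lambda W}$ over $[k/n,(k+1)/n]$ is $e^{\pm\lambda\bar W_k}+O(1/n)$. Therefore $d_k=y_k-y(k/n)$ satisfies
$$d_{k+1}=(1-\alpha/n-g^2)d_k-\frac{\beta\lambda}{n\sqrt{6n}}e^{-\lambda\bar W_k}\zeta_k+O(n^{-2}),$$
and so $d_k=O(1/n)$. Also, $\bar h_k=e^{\lambda\bar W_k}y(k/n)+O(1/n)$. Since $y_k$, $y(k/n)$ and $\bar h_k$ have bounded negative moments,
$$\log H_k=\log\bar h_k+\lambda\zeta_k/\sqrt{6n}+O(1/n).$$

Conditionally on $h$ and $\zeta$, deleting the last term changes the law of each return by $O(n^{-2})$ in squared Hellinger distance.

Next, the density $D_t$ of $N(0,e^t)$ with respect to $N(0,1)$ is a smooth $L^2$-valued function near $t=0$. Thus the squared Hellinger distance between $(D_t+D_{-t})/2$ and $D_0$ is at most $Ct^4$ for all $t$. By convexity and the symmetry of $\zeta_k$, deleting the middle term also costs $O(n^{-2})$ per return, conditionally on $h$. Now sum over $k$ and use (A2). ∎

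### 4.3. Statement and proof of Lemma 4.2

Let $\rho=1-g$. Define an $n\times n$ matrix $S$ and a vector $r$ by
$$S_{kj}=g\rho^{k-1-j}1_{j<k},\qquad r_k=\sqrt g\,\rho^{k-1}.$$
Summing geometric series gives $|r|^2\to1/2$ and $|S^\top r-r/2|\to0$. With $w=(w_k)_{k=1}^n$ and $\xi=(\xi_k)_{k=1}^n$, set
$$\nu=\xi+S(w-\xi),\qquad W_n(t)=n^{-1/2}\sum_{1\le k\le nt}w_k,$$
$$U_n=\frac\tau2\big[(w+\xi)^\top S\nu+w^\top S(w-\xi)\big],\qquad V_n=\frac12\big[r^\top(w+\xi)+\epsilon w_0\big].$$
Note that $U_n$ is a sum of martingale differences. For an increment $\dot\theta$, put
$$u=\frac{\dot\lambda}{\lambda\tau},\qquad v=\frac{\dot h_0}{h_0\lambda\tau},\qquad \psi(x)=\frac{\dot\beta-\dot\alpha x}\lambda,\qquad \phi_k=\frac{\psi(H_k)}{H_k},$$
$$\Sigma_n=uU_n+vV_n+n^{-1/2}\sum_{k=1}^n\phi_{k-1}w_k,\qquad J_n=\frac{u^2+v^2}2+\frac1n\sum_{k=1}^n\phi_{k-1}^2 .$$
Thus $\Sigma_n$ is linear and $J_n$ is quadratic in $\dot\theta$. By (4.4), $H_k-h_0=O(\lambda+|\mu|)$. Hence $\phi_k$, $\Sigma_n$ and $J_n$ are $O(1)$.

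**Lemma 4.2.** *The following hold in the GARCH model and in the SV model with parameter $\theta$.*

(i) *If $\theta+\dot\theta\in\Theta(a_n)$, then $\ell_n(\theta+\dot\theta)-\ell_n(\theta)=\Sigma_n-J_n/2+o_P(1)$.*

(ii) *$(U_n,V_n,W_n)$ converges in law to $(U,V,W)$ with independent components. Here $W$ is a standard Brownian motion, and $U$ and $V$ are $N(0,1/2)$-distributed, except that $V\sim N(0,1/4)$ in the SV model with $\epsilon=0$.*

*Proof. Step 1: recursions.* Primes refer to $\theta'=\theta+\dot\theta$. Put
$$\rho_*=1-g'-\alpha'/n=1-g-gu\tau+O(1/n).$$
Define the normalized filtering error $A_k$ and the normalized sensitivity $\Gamma_k$ by
$$\hat h_k=H_k(1-\lambda\tau A_k),\qquad \hat h_k'-\hat h_k=\rho_*^k\dot h_0+\sqrt{2/n}\,H_k\Gamma_k .$$
Then $A_0=\epsilon w_0+O(\tau)$ and $\Gamma_0=0$. By (2.1), (4.1) and (4.3),
$$\begin{aligned}
H_kA_k&=H_{k-1}\big[(1-g-\alpha/n)A_{k-1}+\sqrt g(\eta_k-\xi_k)\big],\\
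H_k\Gamma_k&=H_{k-1}\big[\rho_*\Gamma_{k-1}+g\phi_{k-1}+g(u+\tau\dot\alpha)A_{k-1}+\sqrt g\,u\xi_k\big],\\
H_k\phi_k&=H_{k-1}\big[\phi_{k-1}-\sqrt g\,\tau\dot\alpha\eta_k+O(1/n)\big].
\end{aligned}$$
The last line uses $\dot\alpha(\beta-\alpha H_{k-1})/\lambda=O(1)$. Applying (4.5) to the first two lines in turn gives $A_k=O(1)$ and $\Gamma_k=O(1)$.

From now on, $A,\Gamma,\phi$ without an index are taken at time $k-1$. We have $H_{k-1}/H_k=1-\sqrt g\,\tau\lambda w_k+O(1/n)$. In the SV model, it follows that
$$\begin{aligned}
A_k-A&=-gA-g\tau\lambda+\sqrt g\,(w_k-\xi_k-\tau\lambda Aw_k)+\mathcal R(\tau^2),\\
\Gamma_k-\Gamma&=g(\phi-\Gamma+uA)+g\tau(\dot\alpha A-u\Gamma)+\sqrt g\,(u\xi_k-\tau\lambda\Gamma w_k)+\mathcal R(\tau^2),\\
\phi_k-\phi&=-\sqrt g\,\tau(\dot\alpha+\lambda\phi)w_k+\mathcal R(\tau^2).
\end{aligned}\tag{4.6}$$
The term $-g\tau\lambda$ is the mean of the cross term $-g\tau\lambda w_k(w_k-\xi_k)$. In the GARCH model, $A\equiv0$ and the last two lines hold with remainder $\mathcal R(\tau)$. In both models, (4.5) yields
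$$\begin{aligned}
A_{k-1}&=g^{-1/2}(S(w-\xi))_k+\rho^{k-1}A_0+O(\tau),\\
\Gamma_{k-1}&=\phi_{k-1}+ug^{-1/2}(S\nu)_k+O\big(\tau+(1+gk)\rho^k\big).
\end{aligned}\tag{4.7}$$

*Step 2: averaging.* In the SV model, consider the operators
$$\begin{aligned}
\mathcal A_0&=-A\partial_A+(\phi-\Gamma+uA)\partial_\Gamma+\partial_A^2-u\partial_A\partial_\Gamma+\tfrac12u^2\partial_\Gamma^2,\\
\mathcal A_1&=-\lambda\partial_A+(\dot\alpha A-u\Gamma)\partial_\Gamma-\big[\lambda A\partial_A+\lambda\Gamma\partial_\Gamma+(\dot\alpha+\lambda\phi)\partial_\phi\big]\partial_A .
\end{aligned}$$
Let $\Psi$ be a polynomial in $(A,\Gamma,\phi)$ with bounded coefficients, and write $\Psi_k$ for its value at time $k$. Taylor's formula, (4.6) and $\sqrt g=O(\tau)$ give
$$\Psi_k-\Psi_{k-1}=g(\mathcal A_0+\tau\mathcal A_1)\Psi+\sqrt g\big[\partial_A\Psi\,(w_k-\xi_k)+u\,\partial_\Gamma\Psi\,\xi_k\big]+\mathcal R(\tau). \tag{4.8}$$
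If $\Psi$ is quadratic, there is no third-order term, and the conditional mean of the remainder is $O(g\tau^2)$.

For fixed $\phi$, the operator $\mathcal A_0$ generates an Ornstein–Uhlenbeck process. Under its invariant law, $A\sim N(0,1)$ and $\Gamma\sim N(\phi,u^2/2)$ are independent. Write $\bar p(\phi)$ for the mean of a polynomial $p$ under this law.

On homogeneous polynomials of degree $d\ge1$ in $(A,\Gamma-\phi)$, the operator $\mathcal A_0$ acts as $-d$ plus a nilpotent map, up to terms of lower degree. Hence $p-\bar p=\mathcal A_0\Psi$ for some polynomial $\Psi$, whose coefficients are bounded if those of $p$ are. Multiplying (4.8) by $\tau^2$ and summing, we get
$$\frac1n\sum_{k\le nt}\big[p(A,\Gamma,\phi)-\bar p(\phi)\big]=O(\tau),\qquad 0\le t\le 1. \tag{4.9}$$
The same argument applies to the GARCH model, with $A=0$ and $\mathcal A_0=(\phi-\Gamma)\partial_\Gamma+\frac12u^2\partial_\Gamma^2$.

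*Step 3: expansion of the likelihood.* Let
$$\gamma_k=\frac{\hat h'_{k-1}-\hat h_{k-1}}{\sqrt2H_{k-1}}=n^{-1/2}\Gamma+v\tilde r_k,\qquad \tilde r_k=\sqrt g\,\rho_*^{k-1}\frac{h_0}{H_{k-1}}.$$
By (4.4), $\tilde r_k=r_k+O(\tau\sqrt g\,e^{-gk/4})$. Both $\gamma_k$ and $\lambda\tau A_k$ are $O(n^{-1/4})$, so their maxima over $k$ are $o_P(1)$. By (4.9), $\sum\gamma_k^2=J_n+o_P(1)$; the cross term is $O(\tau)$.

Put $d_k=\hat h'_{k-1}/\hat h_{k-1}-1$ and $\hat Z_k^2=R_k^2/\hat h_{k-1}$. Then
$$d_k=\frac{\sqrt2\,\gamma_k}{1-\lambda\tau A},\qquad \hat Z_k^2-1=\frac{\sqrt2\,(\xi_k+\sqrt gA)}{1-\lambda\tau A}.$$
Taylor's formula gives
$$\ell_n(\theta')-\ell_n(\theta)=\frac12\sum d_k(\hat Z_k^2-1)-\frac14\sum d_k^2(2\hat Z_k^2-1)+o_P(1). \tag{4.10}$$
The second term equals $-J_n/2+o_P(1)$. The first is $\sum\gamma_k(\xi_k+\sqrt gA)(1-\lambda\tau A)^{-2}$.

In the part containing $\xi_k$, the last factor may be dropped, because the difference is a local martingale whose predictable variation is $o_P(1)$. In the other part, we expand this factor. The first term of (4.10) becomes
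$$v\sum r_k(\xi_k+\sqrt gA)+n^{-1/2}\sum\Gamma\xi_k+\Big[g\tau\sum A\Gamma+\frac{2\lambda}n\sum A^2\Gamma\Big]+o_P(1). \tag{4.11}$$
By (4.7),
$$\sum r_k(\xi_k+\sqrt gA)=r^\top\nu+|r|^2A_0+O(\tau)=V_n+o_P(1).$$

*Step 4: the bracket in (4.11).* It vanishes in the GARCH model. In the SV model, take $\Psi=\frac12A(\Gamma+\phi)+\frac u4A^2$. Direct computation gives
$$\mathcal A_0\Psi=-A\Gamma,\qquad \mathcal A_1\Psi=-\lambda(\Gamma+\phi+uA)+\tfrac12\dot\alpha(A^2-1)-\tfrac12uA\Gamma .$$
Multiply (4.8) by $\tau$ and sum. Since $\Psi$ is quadratic, the bracket equals
$$\frac1n\sum\big(\mathcal A_1\Psi+2\lambda A^2\Gamma\big)+\frac1{2\sqrt n}\sum\big[(\Gamma+\phi)(w_k-\xi_k)+uAw_k\big]+O(\tau).$$
The polynomial in the first sum has invariant mean $-2\lambda\phi+2\lambda\phi=0$, so this term is $O(\tau)$ by (4.9). In both models, (4.11) therefore equals
$$vV_n+\frac1{\sqrt n}\sum\phi\,w_k+\frac1{2\sqrt n}\sum\big[(\Gamma-\phi)(w_k+\xi_k)+uAw_k\big]+o_P(1). \tag{4.12}$$
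By (4.7), the third term is $uU_n+o_P(1)$. This proves (i).

*Step 5: the limit law.* Take $u=1$ and $\phi=0$, and consider the martingale formed by the partial sums of the third term in (4.12). By (4.9), its predictable variation at time $t$ tends to $\frac14(\frac12+\frac32)t=t/2$ in the SV model, and also to $t/2$ in the GARCH model. Its predictable covariation with $W_n$ tends to zero. All increments are $O(n^{-1/2})$, so the martingale central limit theorem gives the convergence of $(U_n,W_n)$.

Lindeberg's theorem applies to $V_n$. Up to $o_P(1)$, the variable $V_n$ depends only on the innovations with index at most $n\tau$. Replacing these by zero changes $U_n$ and $W_n$ by $o_P(1)$. This proves the asymptotic independence. ∎

### 4.4. Statement and proof of Lemma 4.3

Let $q_\theta$ be the density of $R$ in the SV model, and let $\dot q_\theta$ be its derivative in the direction $\dot\theta$.

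**Lemma 4.3.** *Suppose that $\epsilon=1$ or $\dot h_0=0$. Then, in the SV model,*
$$\dot q_\theta/q_\theta=E[\Sigma_n\mid R]+O(\tau).$$

*Proof.* Put $x_k=\log H_k$, and regard $w_0,\dots,w_n$ and $\xi$ as functions of $(x,R)$. The joint density $f$ of $(x,R)$ satisfies
$$\log f=-\frac12\sum_{k=0}^nw_k^2-\log s-n\log g-\frac12\sum_{k=1}^n\big(x_{k-1}+R_k^2e^{-x_{k-1}}\big)+\text{const}.$$
Differentiating at fixed $(x,R)$ and integrating over $x$, we obtain
$$\dot q_\theta/q_\theta=E\Big[vw_0+u\tau(|w|^2-n)+n^{-1/2}\sum\phi_{k-1}w_k\,\Big|\,R\Big]+O(\tau).$$
It thus suffices to prove that
$$E[w_0-V_n\mid R]=O(\tau)\quad\text{if }\epsilon=1,\qquad E\big[|w|^2-n-U_n/\tau\mid R\big]=O(1). \tag{4.13}$$

For a vector field $F=(F_0,\dots,F_n)$ in the variable $x$, integration by parts gives
$$E[\operatorname{div}F+\partial_F\log f\mid R]=0. \tag{4.14}$$
This is justified for the smooth fields below, since $F$, $\operatorname{div}F$ and $\partial_F\log f$ are integrable. With $c_j=\beta/(\beta/n+(1-\alpha/n)H_j)=O(1)$, we have
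$$\partial_Fw_0=\frac{F_0}s,\qquad \partial_Fw_j=\frac{F_j-(1-c_{j-1}/n)F_{j-1}}{\sqrt2g},\qquad \partial_F\xi_j=-\frac{Z_j^2F_{j-1}}{\sqrt2},$$
$$\partial_F\log f=-\sum_{j=0}^nw_j\,\partial_Fw_j+\frac1{\sqrt2}\sum_{j=1}^n\xi_jF_{j-1}.$$
If $\epsilon=1$, the constant field $F_j=\sqrt{2g}\,\rho^j$ gives
$$\partial_F\log f=-w_0+r^\top(w+\xi)+O(\tau^2)=-2(w_0-V_n)+O(\tau^2).$$
This proves the first claim in (4.13). The second takes two steps.

*Step 1: an algebraic identity.* Let $\omega=(w,\xi)\in\mathbb R^{2n}$. Call a deterministic matrix *tame* if its absolute row and column sums are $O(1)$. Tame matrices have bounded operator norm, products of tame matrices are tame, and $S$ is tame.

For quadratic forms in $\omega$, write $\equiv$ if their matrices differ by $O(1)$ in the Frobenius norm. The entries of $\omega$ are independent and centered, so two such forms differ by a constant plus $O(1)$.

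We have
$$(SS^\top)_{jk}=\frac{g\rho^{|j-k|}-r_jr_k}{2-g}.$$
Apart from a bounded matrix of rank one, $2SS^\top-S-S^\top$ thus has diagonal entries $O(g)$ and off-diagonal entries $O(g^2\rho^{|j-k|})$. By (4.1), its Frobenius norm is $O(1)$. Reversing the order of the indices gives the same bound for $2S^\top S-S-S^\top$.

Put $\bar\nu=w-S(w-\xi)$. Then
$$S^\top\nu+(I-S^\top)\bar\nu=w+(2S^\top S-S-S^\top)(w-\xi).$$
Consequently,
$$|w|^2-\nu^\top S\nu\equiv|w|^2-|S^\top\nu|^2\equiv\bar\nu^\top(I-S)(w+S^\top\nu).$$
Since $w+\xi=\nu+\bar\nu$, we also have $2U_n/\tau=(\nu+\bar\nu)^\top S\nu+w^\top(w-\bar\nu)$. Hence
$$|w|^2-U_n/\tau=\tfrac12\big(|w|^2-\nu^\top S\nu\big)+\tfrac12\bar\nu^\top(w-S\nu)\equiv\bar\nu^\top M\omega \tag{4.15}$$
for a tame $n\times2n$ matrix $M$. The projection $rr^\top/|r|^2$ is tame and has rank one. Replacing $M$ by $(I-rr^\top/|r|^2)M$, we may assume that $r^\top M=0$.

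*Step 2: the vector field.* Put $p=M\omega$ and
$$y_j=g\sum_{k>j}\rho^{k-1-j}p_k,\qquad F_j=-\sqrt2\,y_j,\qquad 0\le j\le n.$$
Then $y_0=\sqrt g\,r^\top p=0$. For $j\ge1$, we have $y_j=(S^\top p)_j$ and $y_{j-1}=gp_j+\rho y_j$. So $y_{j-1}=(N\omega)_j$, where $N=(gI+\rho S^\top)M$ is tame and has entries $O(g)$. Write $N=(N',N'')$ in square blocks. We find that
$$\partial_Fw_j=p_j-y_j-\tau^2c_{j-1}y_{j-1},\qquad \partial_F\xi_j=Z_j^2y_{j-1}, \tag{4.16}$$
and therefore
$$\partial_F\log f=-\bar\nu^\top M\omega-g\,\xi^\top(I-S^\top)M\omega+\tau^2\sum_{j,k}c_{j-1}w_j(N'_{jk}w_k+N''_{jk}\xi_k).$$
The second term is $\equiv0$, because $g\sqrt n=O(1)$. In the double sum, the parts $k<j$ and $k>j$ are sums of martingale differences, of order $\|N\|_{\mathrm F}=O(\sqrt{ng})$. The diagonal is $O(ng)$. The third term is thus $O(1)$.

Finally, $F=T\omega(x)$ for a constant matrix $T$. Hence $\operatorname{div}F=\operatorname{tr}(T\,D\omega)=\operatorname{tr}(D\omega\,T)$. The matrix $D\omega\,T$ is that of the linear map (4.16), with $c_j$ and $Z_j$ frozen. It follows that
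$$\operatorname{div}F=\text{const}-\tau^2\sum_jc_{j-1}N'_{jj}+\sum_j(Z_j^2-1)N''_{jj}=\text{const}+O(1).$$
By (4.14) and (4.15), $E[|w|^2-U_n/\tau\mid R]$ is a constant plus $O(1)$. Its mean is $n$, which proves (4.13). ∎

### 4.5. Proof of Theorem 2.2

Let $\theta,\theta+\dot\theta\in\Theta_n$, and put $\theta_t=\theta+t\dot\theta$ and $q_t=q_{\theta_t}$ for $0\le t\le1$. Along this segment, $\lambda$ changes by a factor $1+O(\tau)$, while $h_0$ and $\mu$ change by $O(\lambda)$. The norms $\|\cdot\|_{\theta_t}$ are therefore uniformly equivalent.

Let $\Pi$ be the quadratic polynomial that agrees with $\ell_n(\theta_t)-\ell_n(\theta)$ at $t=0,\frac12,1$. It is a function of $R$. Fix $t$, and apply Lemma 4.2(i) at the base point $\theta_t$ to these three points. Under $q_t$, the coefficients of $\Pi$ are then tight, and
$$\Pi'(t)=\Sigma_{n,t}+o_P(1),$$
where $\Sigma_{n,t}$ is $\Sigma_n$ for the pair $(\theta_t,\dot\theta)$.

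Let $\Omega_K=\{\sup_{[0,1]}|\Pi'|\le K\}$, an event determined by $R$. By Lemma 4.3 and uniform integrability,
$$\int_{\Omega_K}|\dot q_t-\Pi'(t)q_t|\le E_{\theta_t}\big[1_{\Omega_K}|\Sigma_{n,t}-\Pi'(t)|\big]+O(\tau)\to0,$$
boundedly in $t$. Integrating the derivative of $e^{-\Pi(t)}q_t$ over $[0,1]$ gives
$$\int_{\Omega_K}|e^{-\Pi(1)}q_1-q_0|\to0.$$
Letting $K\to\infty$, we obtain
$$\log(q_{\theta+\dot\theta}/q_\theta)=\ell_n(\theta+\dot\theta)-\ell_n(\theta)+o_P(1)\qquad\text{under }q_\theta. \tag{4.17}$$

The right-hand side is tight, so $q_\theta$ is contiguous to $q_{\theta+\dot\theta}$. By Lemma 4.1, at each parameter the ratio of the diffusion density to the SV density tends to one in probability under that parameter. By contiguity, both ratios tend to one under $q_\theta$, and hence under the diffusion law at $\theta$. Theorem 2.2 follows. ∎

### 4.6. Proof of Theorem 2.1 (part I): local equivalence

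Let $\mathcal S_n$ denote the SV experiment. Fix $K>0$ and any sequence $\theta_n\in\Theta_n$, and put
$$B_n=\{\theta'\in\Theta_n:\|\theta'-\theta_n\|_{\theta_n}\le K\}.$$
We claim that
$$\Delta(\mathcal E_n(B_n),\mathcal S_n(B_n))\to0. \tag{4.18}$$

First, take a fixed finite number of points in each $B_n$, and let $\theta$ and $\theta+\dot\theta$ be any two of them. By (4.3), $\psi_k=\psi(H_k)$ satisfies
$$\psi_k-\psi_{k-1}=-\frac1n\Big[\frac{\dot\alpha\mu}\lambda+\alpha(\psi_{k-1}-\psi(h_0))\Big]-\dot\alpha H_{k-1}\frac{\eta_k}{\sqrt n}.$$
Thus $(H_k,\psi_k)$ is the Euler scheme of a linear system with bounded coefficients. It starts at $(h_0,\psi(h_0))+O(\tau)$ and is driven by a martingale equal to $W_n+o_P(1)$.

Every subsequence has a further subsequence along which these coefficients and starting points, as well as $u$ and $v$, converge for all pairs of points. By Lemma 4.2 and (A4), for each base point $\theta$, the vector of differences $\ell_n(\theta+\dot\theta)-\ell_n(\theta)$ then has the same limit law in both models. Here we use that $v=0$ if $\epsilon=0$. By (4.17) and (A3), the finite subexperiments are asymptotically equivalent.

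Second, the Fisher information in the direction $\dot\theta$ is at most $C\|\dot\theta\|_\theta^2$ in both models. For the SV model, this follows from Lemma 4.3. For GARCH, the information equals $\sum E\gamma_k^2$, with $\gamma_k$ as in the proof of Lemma 4.2 and $\rho_*$ replaced by $1-g-\alpha/n$, so the bounds obtained there apply.

The set $B_n$ is convex, and the local norms are uniformly equivalent on it. By (A2), both families of laws are therefore uniformly Lipschitz on $B_n$ in total variation. Moreover, $B_n$ has an $\varepsilon$-net with at most $(1+2K/\varepsilon)^4$ points. The upper limit of the distance in (4.18) is thus at most $C\varepsilon$ for every $\varepsilon>0$, which proves the claim.

### 4.7. Statement and proof of Lemma 4.4

**Lemma 4.4.** *There are estimators of $(h_0,\lambda)$ with error $O_P(\lambda\tau)$ and of $(\mu,\alpha\mu)$ with error $O_P(\lambda)$, uniformly on $\Theta_n$, in the GARCH model and in the SV model.*

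*Proof.* By (4.3) and (4.4),
$$\sup_{0\le t\le 1}\Big|\frac1n\sum_{k\le nt}R_k^2-\int_0^tm\Big|=O(\lambda).$$
Let $\tilde m$ minimize the left-hand side among the functions $m$ arising from $\Theta(0)$, and let $\tilde\alpha$ be its mean reversion parameter. Then $F(t)=\int_0^t(\tilde m-m)$ has supremum norm $O(\lambda)$ and solves $\partial_t^2(\partial_t+\alpha)(\partial_t+\tilde\alpha)F=0$.

On the solution space of this equation, the supremum norm and the $C^3$ norm are equivalent. By compactness, this holds uniformly in $\alpha,\tilde\alpha\in[0,L]$. Hence $\|\tilde m-m\|_{C^2}=O(\lambda)$. As $m'(0)=\mu$ and $m''(0)=-\alpha\mu$, this provides the estimators of $\mu$ and $\alpha\mu$.

Next, put $X_k=R_k^2-\tilde m((k-1)/n)$. By (4.3) and (4.4),
$$X_k=\sqrt2H_{k-1}\xi_k+\sqrt2g\sum_{j<k}H_{j-1}\eta_j+b_k, \tag{4.19}$$
where $b_1=H_0-\tilde m(0)$ and $\max_k|b_{k+1}-b_k|=O(\lambda/n)$.

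For a power of two $l\le n/2$, form $J=[n/(2l)]$ consecutive blocks of length $2l$. Let $\sigma_k=-1$ on the first half of a block and $\sigma_k=1$ on the second. With sums taken within block $i$, put $Y_i=l^{-1}\sum\sigma_kX_k$ and $t_k=l^{-1}\sum_{j>k}\sigma_j$. Then
$$Y_i=M_i+O(\lambda l/n),\qquad M_i=\sqrt2\sum_kH_{k-1}\big(\sigma_k\xi_k/l+gt_k\eta_k\big).$$
Here $\sum t_k^2=(2l^2+1)/(3l)$ and $\sum\sigma_kt_k=-1$.

Put $s_l^2=4l^{-1}(1+g^2l^2/3)$. We have $M_i=O(s_l)$ and $\lambda l/n=O(s_l\sqrt{l/n})$. By (4.4), the conditional mean of $M_i^2$ at the start of the block is $s_l^2(H^2+O(\sqrt{l/n}))$, where $H$ is the volatility at that time. The centered $M_i^2$ are martingale differences. Consequently,
$$\frac1J\sum_iY_i^2=s_l^2\Big(\frac1n\sum_kH_{k-1}^2+O\big(\sqrt{l/n}\big)\Big).$$
Also, $(3n)^{-1}\sum R_k^4=n^{-1}\sum H_{k-1}^2+O(n^{-1/2})$. The bounds $\sqrt{l/n}$ sum to $O(\tau)$ over the powers of two $l\le4/g$. Simultaneously for all these $l$, we therefore have
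$$T_l:=\frac{3nl\sum_iY_i^2}{4J\sum_kR_k^4}=\Big(1+\frac{g^2l^2}3\Big)\big(1+O_P(\tau)\big).$$

Let $\hat l$ be the smallest power of two with $T_l\ge2$; if there is none, the estimators are defined arbitrarily. With probability tending to one, $1\le g\hat l\le4$. Hence
$$\hat\lambda=\sqrt{6n(T_{\hat l}-1)}\big/\hat l=\lambda\big(1+O_P(\tau)\big).$$
Finally, for each of the at most three powers of two with $1\le gl\le4$, (4.19) gives
$$\tilde m(0)+l^{-1}\sum_{k\le l}X_k=h_0+O(\sqrt g).$$
Taking $l=\hat l$ yields the estimator of $h_0$, since $\sqrt{2g}=\lambda\tau$. ∎

### 4.8. Proof of Theorem 2.1 (part II): global equivalence

Let $D_K(\theta)\subset\mathbb R^4$ be the box with center $(h_0,\lambda,\mu,\alpha\mu)$ and half-widths $K(\lambda\tau,\lambda\tau,\lambda,\lambda)$. Let $\widehat D_K$ be the box obtained by inserting the estimators of Lemma 4.4.

Given $\varepsilon>0$, choose $K_0$ such that, for large $n$ and all $\theta\in\Theta_n$, the estimated center lies in $D_{K_0}(\theta)$ with probability at least $1-\varepsilon$. Put $K=K_0/\varepsilon$. On this event, the uniform laws on $\widehat D_K$ and $D_K(\theta)$ are at total variation distance at most $2\varepsilon+o(1)$.

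Partition $\mathbb R^4$ into cubes $C$ of side $1/n$, and let
$$\Theta_C=\{\theta\in\Theta_n:D_K(\theta)\cap C\ne\varnothing\}.$$
If $\theta$ and $\theta'=\theta+\dot\theta$ both lie in $\Theta_C$, then $\lambda'/\lambda\to1$ uniformly, because $\tau\to0$ uniformly. The identities
$$\dot\beta-h_0\dot\alpha=(\mu'-\mu)+\alpha'\dot h_0,\qquad \mu\dot\alpha=(\alpha'\mu'-\alpha\mu)-\alpha'(\mu'-\mu)$$
then show that $\|\dot\theta\|_\theta$ is bounded in terms of $K$ and $L$.

Since (4.18) holds for every sequence of centers, there are Markov kernels $\mathsf K_C$ that map the GARCH law to the SV law with error $o(1)$, uniformly in $C$ and $\theta\in\Theta_C$. If $\Theta_C$ is empty, let $\mathsf K_C$ be the identity.

Now define a kernel as follows. Given $R$, draw a point uniformly from $\widehat D_K$, find the cube $C$ that contains it, and apply $\mathsf K_C$ to $R$. This kernel does not depend on $\theta$.

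If the point were drawn from $D_K(\theta)$ instead, then $C$ would be independent of $R$ and we would have $\theta\in\Theta_C$. The error would then be $o(1)$. The actual error is therefore at most $3\varepsilon+o(1)$, uniformly on $\Theta_n$.

Thus $\delta(\mathcal E_n(\Theta_n),\mathcal S_n(\Theta_n))\to0$. The same argument works with the two models interchanged. Together with Lemma 4.1, the case $\epsilon=0$ proves the sufficiency part of Theorem 2.1.

### 4.9. Proof of Theorem 2.1 (part III): necessity

This is the regime studied in [17]; we give a direct argument. Suppose that $\sqrt n\,a_n$ does not tend to infinity. Then, for some $\kappa>0$ and along a subsequence, $\Theta_n$ contains
$$\theta_j=\big(h_0,\ jh_0\sqrt{2/n},\ 0,\ \kappa\sqrt{2/n}\big),\qquad j=0,1.$$
Here $g=\kappa/n$, and (2.1) gives $\hat h_k(\theta_1)-\hat h_k(\theta_0)=h_0\sqrt{2/n}\,(1-\rho^k)/\kappa$. Under $P_{n,\theta_0}$, we have $\max_k|\hat h_k(\theta_0)-h_0|=o_P(1)$. The expansion (4.10) then shows that the GARCH log-likelihood ratio converges in law to $N(-I_P/2,I_P)$, where
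$$I_P=\kappa^{-2}\int_0^1(1-e^{-\kappa t})^2\,dt.$$
Hence $\|P_{n,\theta_1}-P_{n,\theta_0}\|\to2\Phi(\sqrt{I_P}/2)-1$, where $\Phi$ is the standard normal distribution function.

In the diffusion with parameter $\theta_j$, the process $\sqrt{n/2}\,(h(t)/h_0-1)$ converges uniformly in probability to $jt+\kappa W(t)$. Let $F(t)=\kappa^{-2}(1-\cosh(\kappa t)/\cosh\kappa)$. Then
$$-\frac1{\sqrt{2n}}\sum_kF'(k/n)\Big(\frac{R_k^2}{h_0}-1\Big)\Rightarrow N\Big(j\int_0^1F,\ \int_0^1(F'^2+\kappa^2F^2)\Big).$$
We have $F''=\kappa^2F-1$ and $F'(0)=F(1)=0$. Integration by parts shows that both integrals equal
$$I_Q=\frac{\kappa-\tanh\kappa}{\kappa^3}=\kappa^{-2}\int_0^1\tanh^2(\kappa t)\,dt.$$
Therefore $\liminf\|Q_{n,\theta_1}-Q_{n,\theta_0}\|\ge2\Phi(\sqrt{I_Q}/2)-1$.

Since $\tanh x>1-e^{-x}$ for $x>0$, we have $I_Q>I_P$. Markov kernels cannot increase total variation, so $\delta(\mathcal E_n(\Theta_n),\mathcal F_n(\Theta_n))$ stays away from zero along the subsequence. ∎

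## 5. Proof of Theorem 2.3

(i) This is the case $\epsilon=1$ of Sections 4.1–4.8.

(ii) Let $\theta=(1,0,0,1)$, and let $\theta'$ differ from $\theta$ only in its first coordinate, with $v=1$. By Lemma 4.2, $\ell_n(\theta')-\ell_n(\theta)\Rightarrow N(-1/4,1/2)$ under $P_{n,\theta}$. Thus
$$\|P_{n,\theta'}-P_{n,\theta}\|\to2\Phi(1/\sqrt8)-1.$$
Now apply Lemmas 4.1 and 4.2 with $\epsilon=0$ at both base points. The same statistic converges to $N(-1/4,1/4)$ under $Q_{n,\theta}$ and to $N(1/4,1/4)$ under $Q_{n,\theta'}$. Hence
$$\liminf\|Q_{n,\theta'}-Q_{n,\theta}\|\ge2\Phi(1/2)-1,$$
which is strictly larger. We conclude as in Section 4.9.

(iii) The initial densities form a compact subset of $L^1$. Given $\varepsilon>0$, they therefore all put mass at least $1-\varepsilon$ on $[1/L,L]$ when $L$ is large. The kernels provided by (i) do not depend on $h_0$. They thus map the mixture of the GARCH laws to the mixture of the laws in $\mathcal F_n^*$, and conversely, with error at most $\varepsilon+o(1)$.

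Dilations act continuously on $L^1$, uniformly on compact subsets. Multiplying the random initial value by $\exp(\sqrt{2g}Z_0)$ therefore changes its law by $o(1)$ in total variation, uniformly in the parameter. So $\mathcal F_n^*$ may be replaced by $\mathcal F_n$ in the mixture. ∎

## 6. Proof of Theorem 2.4

Put $\varphi(x)=(b_1(x)-b_0(x))/(\lambda x)$. Neither solution of (2.3) leaves $(0,\infty)$. By Girsanov's theorem, their laws are therefore equivalent, with density
$$D=\exp\Big(\int_0^1\varphi(h)\,dW-\frac12\int_0^1\varphi(h)^2\,dt\Big).$$
Expectations of limiting variables refer to $j=0$. The diffusion returns are a randomization of $h$, so the Hellinger affinity of $Q_{n,0}$ and $Q_{n,1}$ is at least $E\sqrt D$.

Suppose that the deficiency tends to zero along a subsequence, and let $\Lambda_n=dP_{n,1}/dP_{n,0}$. By (A2),
$$\liminf E_{n,0}\sqrt{\Lambda_n}\ge E\sqrt D. \tag{6.1}$$

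By assumption, the functions $1$, $z^2$ and $\chi$ are linearly independent. Hence there is a bounded function $\zeta$ with
$$E\zeta(Z_1)=E[\zeta(Z_1)Z_1^2]=0,\qquad E[\zeta(Z_1)\chi(Z_1)]=1.$$
Define the statistic
$$T_n=n^{-1/2}\sum_k\arctan\big(\varphi(H_{0,k-1})\big)\,\zeta\big(R_k/H_{0,k-1}^{1/2}\big).$$
Also let $I_n(t)=n^{-1}\sum_{k\le nt}R_k^2$. By (2.4), $I_n$ converges in law to $I=\int_0^\cdot h$ under either hypothesis. By (2.4) and (A4), along a further subsequence and under $P_{n,0}$,
$$(\Lambda_n,I_n,T_n)\Rightarrow(\Lambda,I,T),\qquad T=\int_0^1\arctan\varphi(h)\,dW',$$
where $(W,W')$ is a Brownian motion with $\langle W,W'\rangle_t=t$.

For bounded continuous $F\ge0$, Fatou's lemma gives
$$E[\Lambda F(I)]\le\lim E_{n,1}F(I_n)=E[DF(I)].$$
As $I$ determines $h$, this means that $E[\Lambda\mid h]\le D$. On the other hand, $E\sqrt\Lambda\ge E\sqrt D$ by (6.1) and uniform integrability. Strict concavity of the square root forces $\Lambda=D$.

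By Le Cam's first and third lemmas, $P_{n,1}$ is contiguous to $P_{n,0}$, and under $P_{n,1}$ the statistic $T_n$ converges to the law of $T$ weighted by $D$. By Girsanov's theorem, this law has mean
$$E\Big[D\int_0^1\varphi(h)\arctan\varphi(h)\,dt\Big]\in(0,\infty]. \tag{6.2}$$
The mean is positive because $h$ visits every open subinterval of $(0,\infty)$ with positive probability.

We now show that the same law is centered. Put $d_k=\log(H_{1,k-1}/H_{0,k-1})$. The affinity of $N(0,1)$ and $N(0,e^d)$ is $\cosh(d/2)^{-1/2}$. Successive conditioning therefore gives
$$E_{n,1}\Big[\Lambda_n^{-1/2}\prod_k\cosh(d_k/2)^{1/2}\Big]=1.$$
By contiguity, $\Lambda_n$ is tight under $P_{n,1}$. Hence so is $\sum_k\min(d_k^2,1)$.

Under $P_{n,1}$, the argument of $\zeta$ in $T_n$ is $e^{d_k/2}Z_k$. The choice of $\zeta$ ensures that $|E\zeta(e^{d/2}Z_1)|\le C\min(d^2,1)$. Thus $T_n$ is a martingale sum with bounded variance plus $O_P(n^{-1/2})$. Its limit law is centered, which contradicts (6.2). ∎

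## Appendix

We write $\|P-Q\|=\sup_A|P(A)-Q(A)|$. Facts (A1)–(A3) can be found in [12, 16].

**(A1)** For dominated experiments $\mathcal E=(P_\theta)$ and $\mathcal F=(Q_\theta)$ on Euclidean spaces,
$$\delta(\mathcal E,\mathcal F)=\inf_{\mathsf K}\sup_\theta\|\mathsf KP_\theta-Q_\theta\|,$$
where $\mathsf K$ runs over all Markov kernels. Le Cam's distance $\Delta(\mathcal E,\mathcal F)=\max\{\delta(\mathcal E,\mathcal F),\delta(\mathcal F,\mathcal E)\}$ is a pseudo-metric.

**(A2)** The squared Hellinger distance $\mathsf H^2=\int(\sqrt p-\sqrt q)^2$ is jointly convex and is subadditive over products. It satisfies $\|P-Q\|^2\le\mathsf H^2\le2\|P-Q\|$. Markov kernels increase neither $\mathsf H$ nor total variation, and so do not decrease the affinity $\int\sqrt{pq}$. The endpoints of a smooth path of positive densities with Fisher information $I_t$ satisfy $\mathsf H\le\frac12\int\sqrt{I_t}\,dt$.

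**(A3)** Consider two sequences of experiments with the same fixed finite parameter set. Suppose that, for every base point, their vectors of likelihood ratios have the same limit law under that base point. Then their Le Cam distance tends to zero.

**(A4)** (Kurtz and Protter [10], Theorems 2.2 and 5.4.) Let $M_n$ be martingales with bounded second moments that converge in law to a Brownian motion $M$. If $Y_n$ is adapted and $(Y_n,M_n)\Rightarrow(Y,M)$ in the Skorokhod topology, then $\int Y_n(t-)\,dM_n$ converges jointly to $\int Y(t-)\,dM$. Likewise, Euler schemes of linear equations driven by $M_n$, with convergent coefficients and initial values, converge jointly to the solutions of the limiting equations.
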